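\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{One cannot hear that an electromagnetic cavity is empty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the eigenfrequencies of a perfectly conducting cavity determine
neither the medium inside it, nor the area of its wall, nor its topology. In
particular, the empty ball is isospectral to a ball filled with an explicit
isotropic medium. For cavities with several chambers the area is inaudible
even in vacuum. As an application we find a partition which leaves a Casimir
force unchanged.
\end{abstract}

\section{Introduction}\label{intro}

An electromagnetic mode can be continued across a conducting wall, the
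electric field as an odd 1-form and the magnetic field as an even one. Their
sum is an eigenform of $*d$ on the closed manifold obtained by doubling the
cavity, and this eigenvalue problem no longer refers to the wall. A closed
manifold which can be cut into mirror halves in two ways therefore yields two
cavities with the same frequencies. We use this fact, proved in
Sect.~\ref{proofs}, to answer three versions of Kac's question \cite{K} for
the Maxwell equations. Does the spectrum tell whether a ball is empty, in the
spirit of Ambarzumian's theorem \cite{A}? Does it determine the area of the
wall, as it does for the Dirichlet Laplacian, although the corresponding
term is missing from the asymptotic density of modes \cite{BB}? Does it
determine the genus of the wall or the number of its components, which do
enter the heat kernel expansion \cite{BGH}? To our knowledge these questions
have been open. All three answers are negative. Sect.~\ref{appl} discusses
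what remains audible, as well as the Casimir effect. An appendix contains the
computation of the modes of some prisms.\\

We first fix the setting. A cavity is a bounded Lipschitz domain
$\Omega\subset\R^3$, or a finite family of disjoint ones, called chambers. It
is filled with a medium whose permittivity and permeability are given by one
and the same positive definite matrix, $\varepsilon=\mu$, continuous on
$\overline\Omega$. The medium is isotropic if $\varepsilon=\mu=n$ is a scalar,
the refractive index, and the cavity is empty if $n=1$. Let
\[
\cR=\{E\in L^2(\Omega,\R^3)\mid \rot E\in L^2(\Omega,\R^3)\}\;,
\]
and let $\cR_0$ be the closure of $C_c^\infty(\Omega,\R^3)$ in the graph norm
of $\cR$. The condition $E\in\cR_0$ expresses that the tangential part of $E$
vanishes on the wall. A mode of frequency $\omega>0$ is a pair
$(E,H)\in\cR_0\times\cR$ with
\begin{equation}\label{max}
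\rot E=\omega\mu H\;,\qquad \rot H=\omega\varepsilon E\;.
\end{equation}
The frequencies $\omega_j>0$, repeated according to their multiplicity, form a
discrete sequence \cite{P}, which we call the spectrum. Static fields are not
counted. For several chambers the spectrum is the union of their spectra. We
set
\[
K(t)=\sum_j \e^{-t\omega_j^2}\;,\qquad (t>0)\;.
\]

The medium is equivalently described by the optical metric $g$,
\begin{equation}\label{opt}
g=(\det\varepsilon)\,\varepsilon^{-1}\;,\qquad
\varepsilon=(\det g)^{1/2}g^{-1}\;,
\end{equation}
which is $g=n^2|dy|^2$ in the isotropic case. If $E$ and $H$ are viewed as
1-forms and $*$ is the Hodge operator of $g$, then (\ref{max}) reads
\begin{equation}\label{forms}
dE=\omega*H\;,\qquad dH=\omega*E\;.
\end{equation}
Hence cavities with isometric optical metrics are isospectral (if the isometry
reverses the orientation, replace $H$ by $-H$). Such pairs are trivial, since
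they differ only by a change of coordinates. By the area of the wall we mean
its area with respect to $g$. It is invariant under isometries, and it is the
ordinary area if the cavity is empty.\\

We can now state the results. Let $B\subset\R^3$ be the unit ball.

\begin{theorem}\label{t1}
(a) The empty ball $B$ has the same spectrum as the ball $B$ filled with the
isotropic medium
\begin{equation}\label{index}
\varepsilon(y)=\mu(y)=\frac{2}{1+|y|^2+2|y_3|}\;.
\end{equation}
The areas of the two walls are $4\pi$ and $2\pi$.

(b) For every $c>0$ there are two isospectral isotropic media on $B$, smooth
up to the boundary, such that the ratio of the areas of the walls is $c$.
\end{theorem}

\begin{theorem}\label{t2}
Let $k\ge1$, and let $\Omega$ be obtained from $B$ by removing $k$ disjoint
closed balls contained in $B$, with centers on the plane $y_3=0$. Let
$\Omega'\subset\R^3$ be a smooth handlebody of genus $k$.

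(a) The empty cavity $\Omega$ is isospectral to $\Omega'$ filled with a
Lipschitz continuous medium.

(b) There are smooth media on $\overline\Omega$ and on $\overline{\Omega'}$
for which the two cavities are isospectral.
\end{theorem}

Here the wall of $\Omega$ consists of $k+1$ spheres, whereas that of $\Omega'$
is a single surface of genus $k$. The medium in $\Omega'$ is allowed to be
anisotropic.

The last result involves no medium. Let $S=(0,\pi)^2$, and let $T$ and $T'$ be
the two open triangles into which a diagonal divides $S$. For $h,h'>0$ let
$\Omega(h,h')$ be the empty cavity with the three chambers
\[
S\times(0,h)\;,\qquad T\times(h,h+h')\;,\qquad T'\times(h,h+h')\;.
\]
This is a box with a horizontal partition and, above it, a diagonal one.

\begin{theorem}\label{t3}
The empty cavities $\Omega(h,h')$ and $\Omega(h',h)$ are isospectral. The
total areas of the walls of their chambers differ by $2\sqrt2\,\pi|h-h'|$.
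More generally, there are arbitrarily many partitions of one box into convex
chambers with the same spectrum and with pairwise different areas.
\end{theorem}

Two cases are not settled by these results. We do not know whether two
\emph{connected, empty} cavities with different areas can be isospectral. Nor
do we know whether a \emph{smooth} medium, not isometric to the vacuum, can
have the spectrum of the empty ball; the medium (\ref{index}) is Lipschitz,
but has a kink along $y_3=0$.

The isospectral cavities previously known to us are the prisms over the drums
of \cite{GWW} and their relatives, realized experimentally in \cite{SK}. They
agree in area and in topology. The idea that a spectrum which is half that of
the double cannot see the boundary is due to Gordon and Rossetti \cite{GR},
who applied it to forms of middle degree in even dimensions.
Lemma~\ref{double} below is its three-dimensional counterpart. Related planar
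examples, where Dirichlet and Neumann conditions are exchanged, are found in
\cite{JLNP}, and disconnected drums made of rectangles and triangles in
\cite{C}. Boundary measurements, unlike frequencies alone, do determine smooth
media of our type up to isometry \cite{KLS}.

\section{Proofs}\label{proofs}

Let $X$ be a closed, connected, oriented, smooth 3-manifold with a continuous
metric $g$. By a \emph{reflection} we mean a smooth involution $\sigma$ of $X$
which preserves $g$, and whose fixed point set is a smooth surface $\Sigma$
with
\[
X\setminus\Sigma=\Omega\sqcup\sigma(\Omega)\;,\qquad \partial\Omega=\Sigma\;,
\]
for some open set $\Omega$. We call $\Omega$ a half of $X$. The spaces $\cR$,
$\cR_0$ and the equations (\ref{forms}) make sense on $\Omega$, and the two
spaces do not depend on $g$. Since $\sigma$ reverses the orientation,
\begin{equation}\label{anti}
\sigma^*\,*=-*\sigma^*\;,\qquad
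\int_{\sigma(\Omega)}\eta=-\int_\Omega\sigma^*\eta
\end{equation}
for 3-forms $\eta$. For $\omega\neq0$ let
\[
V_\omega=\{A\in L^2(X,\Lambda^1)\mid dA=\omega*A\}\;,
\]
where $d$ is taken in the sense of distributions.

\begin{lemma}\label{double}
For $\omega>0$ the map
\begin{equation}\label{map}
A\longmapsto (E,H)=\bigl(A-\sigma^*A,\;A+\sigma^*A\bigr)\big|_\Omega
\end{equation}
is a bijection from $V_\omega$ onto the space of modes of $(\Omega,g)$ of
frequency $\omega$. In particular, halves of $(X,g)$ with respect to any two
reflections are isospectral.
\end{lemma}

\noindent{\bf Proof.} We use three standard facts, cf.~\cite{GiR},
Sect.~I.2. Smooth forms are dense among the 1-forms $A$ on $X$ with
$A,\,dA\in L^2$, in the graph norm. A smooth 1-form on $\overline\Omega$ whose
pull-back to $\Sigma$ vanishes belongs to $\cR_0$. Finally,
\begin{equation}\label{stokes}
\int_\Omega H\wedge d\phi=\int_\Omega dH\wedge\phi\;,\qquad
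(H\in\cR,\ \phi\in\cR_0)\;.
\end{equation}

Let $A\in V_\omega$. By (\ref{anti}) we have $\sigma^*A\in V_{-\omega}$, so
the pair (\ref{map}) satisfies (\ref{forms}). To verify the boundary
condition, approximate $A$ in the graph norm by smooth forms $A_j$. As
$\sigma$ is the identity on $\Sigma$, the pull-back of $A_j-\sigma^*A_j$ to
$\Sigma$ vanishes. The restriction of this form to $\Omega$ thus lies in
$\cR_0$, and so does the limit $E$.

Conversely, let $(E,H)$ be a mode. Extend it to $X$ by setting
$\tilde E=-\sigma^*E$ and $\tilde H=\sigma^*H$ on $\sigma(\Omega)$. By
(\ref{anti}) the extended fields satisfy (\ref{forms}) on $\sigma(\Omega)$ as
well. We claim that $d\tilde E$ and $d\tilde H$ have no part supported on
$\Sigma$. For $\tilde E$ this holds because $E$ is a limit, in the graph norm,
of forms with compact support in $\Omega$. For $\tilde H$, let $\phi$ be a
smooth 1-form on $X$. Then $\phi-\sigma^*\phi$ restricts to an element of
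$\cR_0$, and (\ref{anti}), (\ref{stokes}) give
\begin{align*}
\int_X\tilde H\wedge d\phi
&=\int_\Omega H\wedge d(\phi-\sigma^*\phi)
=\int_\Omega dH\wedge(\phi-\sigma^*\phi)\\
&=\int_\Omega dH\wedge\phi+\int_{\sigma(\Omega)}\sigma^*(dH)\wedge\phi\;,
\end{align*}
which is the claim. Hence (\ref{forms}) holds on $X$, and
$A=\frac12(\tilde E+\tilde H)$ belongs to $V_\omega$. The odd and even parts
of $A$ are $\frac12\tilde E$ and $\frac12\tilde H$, so the two constructions
are inverse to each other. The last statement follows because $V_\omega$ does
not depend on $\sigma$.\hfill$\square$\\

\noindent{\bf Proof of Theorem \ref{t1}.} Let $X=S^3\subset\R^4$, with round
metric $g_0$. Given an even, positive, continuous function $\rho$ on $[-1,1]$,
we set
\[
g=\rho(x_4)^2\,g_0\;.
\]
Both $x_4\mapsto-x_4$ and $x_3\mapsto-x_3$ are reflections of $(X,g)$. The
stereographic map
\[
\Phi(y)=\frac{(2y_1,\,2y_2,\,2y_3,\,1-|y|^2)}{1+|y|^2}
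\]
is a diffeomorphism of $\overline B$ onto $\{x_4\ge0\}$, with
$\Phi^*g_0=4(1+|y|^2)^{-2}|dy|^2$. Let $\Psi$ be $\Phi$ followed by the
exchange of $x_3$ and $x_4$. It maps $\overline B$ onto $\{x_3\ge0\}$, and
$\Psi^*g_0=\Phi^*g_0$. Thus $\Phi^*g=n_1^2|dy|^2$ and $\Psi^*g=n_2^2|dy|^2$,
where
\begin{equation}\label{pair}
n_1(y)=\frac{2}{1+|y|^2}\,\rho\Bigl(\frac{1-|y|^2}{1+|y|^2}\Bigr)\;,\qquad
n_2(y)=\frac{2}{1+|y|^2}\,\rho\Bigl(\frac{2y_3}{1+|y|^2}\Bigr)\;.
\end{equation}
By Lemma~\ref{double} the isotropic media $n_1$ and $n_2$ on $B$ are
isospectral. On the wall, $n_1=\rho(0)$ and $n_2=\rho(y_3)$. The areas are
therefore
\begin{equation}\label{areas}
4\pi\rho(0)^2\;,\qquad\text{resp.}\quad 4\pi\int_0^1\rho(u)^2\,du\;.
\end{equation}

For (a) we take $\rho(u)=(1+|u|)^{-1}$. Then $n_1=1$, the index $n_2$ is
(\ref{index}), and the areas (\ref{areas}) are $4\pi$ and $2\pi$. For (b) we
take $\rho(u)=\e^{su^2/2}$ with $s\in\R$. Both media are smooth, and the ratio
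of the areas, $\int_0^1\e^{su^2}du$, takes every positive
value.\hfill$\square$\\

The medium (\ref{index}) has a simple interpretation. Let $p=(0,0,1)$. The
inversion $y\mapsto p+2(y-p)/|y-p|^2$ maps the lower half of $B$ onto itself
and exchanges its flat face with its curved one. Its conformal factor,
$2/|y-p|^2$, is (\ref{index}). Optically, the filled ball thus consists of two
empty half-balls joined along their curved faces instead of their flat ones.\\

\noindent{\bf Proof of Theorem \ref{t2}.} Let $X$ consist of two copies of
$\overline\Omega$, identified along their boundaries. Near each of the $k+1$
boundary spheres we define a chart by leaving the first copy in place and
mapping the second one by the inversion in that sphere. This makes $X$ a
smooth manifold with a smooth conformal structure. The exchange $\sigma$ of
the two copies is a smooth conformal involution, given in these charts by the
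inversions. Let $\tau$ act on both copies by $y_3\mapsto-y_3$. Since all
centers lie on the plane $y_3=0$, this map commutes with the inversions.
Hence $\tau$ is a smooth conformal involution of $X$, commuting with $\sigma$.

We consider two metrics $g$ on $X$, both invariant under $\sigma$ and $\tau$.
For (a) we take the Euclidean metric on each copy. In the chart at a sphere of
center $z$ and radius $r$, it equals $|dy|^2$ on one side and
$r^4|y-z|^{-4}|dy|^2$ on the other, so it is Lipschitz continuous. For (b) we
take any smooth metric in the conformal class and average it over
$\{1,\sigma,\tau,\sigma\tau\}$.

In both cases $\sigma$ and $\tau$ are reflections. A half of $X$ with respect
to $\sigma$ is $\Omega$, which is empty in case (a). A half with respect to
$\tau$ is $Y=\{y_3>0\}\subset X$. To identify it, note that
$\overline\Omega\cap\{y_3\ge0\}$ is a closed half-ball with $k$ smaller
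half-balls removed from its flat face. It is a topological 3-ball, and the
$k+1$ hemispheres are disjoint discs in its boundary. Now $\overline Y$
consists of two copies of this 3-ball, glued along these discs. It is
therefore a handlebody of genus $k$, and there is a diffeomorphism
$\overline{\Omega'}\to\overline Y$. We pull $g$ back to $\overline{\Omega'}$
and define the medium by (\ref{opt}). It has the regularity of $g$, and
Lemma~\ref{double} completes the proof.\hfill$\square$\\

\noindent{\bf Proof of Theorem \ref{t3}.} Let $K_{D,h}(t)$ denote the function
$K(t)$ for the empty prism $D\times(0,h)$. In the Appendix we show that
\begin{equation}\label{cut}
K_{T,h}(t)+K_{T',h}(t)=K_{S,h}(t)-\delta(t)\;,\qquad
\delta(t)=\sum_{m=1}^\infty\e^{-2m^2t}\;.
\end{equation}
In other words, a diagonal partition removes the frequencies $\sqrt2\,m$,
$(m\ge1)$, once each, and leaves the rest of the spectrum unchanged, whatever
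the height of the box. For $\Omega(h,h')$ we obtain
\[
K(t)=K_{S,h}(t)+K_{S,h'}(t)-\delta(t)\;.
\]
This expression is symmetric in $h$ and $h'$, and $K$ determines the spectrum
with its multiplicities. The total area of the walls of the three chambers is
\[
4\pi^2+4\pi(h+h')+2\sqrt2\,\pi h'\;,
\]
which proves the first two statements.

For the last one, divide a box with base $S$ by horizontal partitions into
compartments of distinct heights $h_1,\dots,h_N$, and insert a diagonal
partition into the $i$-th of them. Then $K=\sum_jK_{S,h_j}-\delta$ does not
depend on $i$, while the diagonal partition contributes $2\sqrt2\,\pi h_i$ to
the area.\hfill$\square$

\section{Application to heat coefficients and to the Casimir effect}
\label{appl}

We first ask how much of the topology survives Theorem~\ref{t2}. Let the
connected cavity $\Omega$ be a half of $(X,g)$ with $g$ smooth, as in part (b)
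of that theorem. Let $b_1$ and $b_2$ be its Betti numbers. Thus $b_1$ is the
sum of the genera of the components of the wall, and $b_2+1$ is the number of
these components. We shall see that \emph{within this class the spectrum
determines $b_1+b_2$}.

The coexact eigenforms of the Hodge Laplacian $-\Delta_1$ on $X$ with
eigenvalue $\omega^2$ form the space $V_\omega\oplus V_{-\omega}$. The two
summands are exchanged by $\sigma^*$. As in \cite{BGH}, we remove the exact
eigenforms by means of the Laplacian $-\Delta_0$ on functions, which has the
same non-zero eigenvalues. Lemma~\ref{double} then gives
\[
2K(t)=\bigl(\Tr\e^{t\Delta_1}-b_1(X)\bigr)-\bigl(\Tr\e^{t\Delta_0}-1\bigr)\;.
\]
The even and odd parts of $H^1(X,\R)$ are $H^1(\Omega,\R)$ and
$H^1(\Omega,\partial\Omega,\R)\cong H_2(\Omega,\R)$, whence
$b_1(X)=b_1+b_2$. On a closed 3-manifold the expansions of the two traces
contain only the powers $t^{j-3/2}$, $(j=0,1,\dots)$, see \cite{G}. We
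conclude that
\begin{equation}\label{const}
K(t)\sim\frac12(1-b_1-b_2)+\sum_{j=0}^\infty c_j\,t^{j-\frac32}\;,\qquad
(t\downarrow0)\;,
\end{equation}
which proves the assertion. The cavities of Theorem~\ref{t2} have
$(b_1,b_2)=(0,k)$ and $(k,0)$. So the sum is audible, but the two summands are
not.\\

This can be compared with the result of \cite{BGH}, Theorem~1. For an empty,
connected cavity with a smooth wall, having principal curvatures
$\kappa_1,\kappa_2$ and components of genera $\gamma_i$, the expansion of
$K(t)$ begins with $2(4\pi t)^{-3/2}|\Omega|$, and its constant term is
\begin{equation}\label{a3}
a_3=\frac1{256\pi}\int_{\partial\Omega}
\bigl(3(\kappa_1+\kappa_2)^2-4\kappa_1\kappa_2\bigr)
+1-\frac12\sum_i(1+\gamma_i)\;.
\end{equation}
The part outside the integral equals $\frac12(1-b_1-b_2)$, in agreement with
(\ref{const}), where the wall is totally geodesic.

Formula (\ref{a3}) also shows that a medium is needed in Theorem~\ref{t1}(a).
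If the wall of an empty cavity is a smooth topological sphere, the
Gauss--Bonnet theorem turns (\ref{a3}) into
\[
a_3=\frac58+\frac3{256\pi}\int_{\partial\Omega}(\kappa_1-\kappa_2)^2\;.
\]
If the cavity is isospectral to $B$, the integral vanishes. The wall is then
totally umbilic, hence a round sphere, and its radius is fixed by the volume.
Thus the spectrum distinguishes the ball from all other smooth empty cavities
of the same topology, but not from a filled one.\\

We finally turn to the Casimir effect. Consider a box with base $S$ and fixed
total height, divided by a movable horizontal partition at height $h$. Its
regularized zero-point energy is
\[
\mathcal E_\alpha(h)=\frac12\sum_j\omega_j\,\e^{-\alpha\omega_j}\;,\qquad
(\alpha>0)\;,
\]
and the force on the partition is the limit of $-\partial_h\mathcal E_\alpha$
as $\alpha\downarrow0$. Now divide one of the two compartments diagonally,
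over its whole height. By (\ref{cut}) the energy changes by
\[
-\frac12\sum_{m=1}^\infty\sqrt2\,m\,\e^{-\sqrt2\,\alpha m}
=-\frac{\sqrt2}{4\alpha^2}+\frac{\sqrt2}{24}+O(\alpha^2)\;.
\]
This does not depend on $h$. The force is therefore exactly the same with and
without the diagonal partition. The same holds for any other frequency cutoff
and for the free energy at any temperature, since the frequencies removed do
not depend on $h$. Casimir energies of infinitely long square and triangular
guides have been computed, from the same planar spectra, in \cite{AMK}.

\appendix
\section{Appendix}

In this appendix we prove (\ref{cut}). We use the separation into TM and TE
modes \cite{CD}. Let $D\subset\R^2$ be a bounded, simply connected Lipschitz
domain with Dirichlet eigenvalues $\lambda_i$ and non-zero Neumann eigenvalues
$\nu_i$. Then the squared frequencies of the empty prism $D\times(0,h)$ are,
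with multiplicity,
\[
\lambda_i+(l\pi/h)^2\;,\quad(l\ge0)\;,\qquad\text{and}\qquad
\nu_i+(l\pi/h)^2\;,\quad(l\ge1)\;.
\]
Setting $P_D=\sum_i\e^{-t\lambda_i}$, $Q_D=\sum_i\e^{-t\nu_i}$ and
$\theta_h=\sum_{l\ge1}\e^{-t(l\pi/h)^2}$, we thus have
\begin{equation}\label{prism}
K_{D,h}=(P_D+Q_D)\,\theta_h+P_D\;.
\end{equation}

The Dirichlet eigenfunctions of $S$ are $\sin mx\,\sin m'y$ with $m,m'\ge1$.
The Neumann eigenfunctions are $\cos mx\,\cos m'y$ with $m,m'\ge0$. In both
cases the eigenvalue is $m^2+m'^2$. By reflection in the diagonal, the
Dirichlet eigenfunctions of $T$ are those of $S$ which are antisymmetric under
$x\leftrightarrow y$, and the Neumann eigenfunctions are the symmetric ones.
The eigenvalues of $T$ are therefore $m^2+m'^2$ with $m>m'\ge1$, resp. with
$m\ge m'\ge0$. Omitting the zero eigenvalues, we find
\[
2P_T=P_S-\delta\;,\qquad 2Q_T=Q_S+\delta\;.
\]
The terms $\pm\delta$ cancel in the coefficient of $\theta_h$ in
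(\ref{prism}). Hence $2K_{T,h}=K_{S,h}-\delta$, which is (\ref{cut}), because
$T'$ is congruent to $T$.

As a check we list the multiplicities of the lowest squared frequencies.
\medskip

\begin{center}
\begin{tabular}{l|cccccc}
$\omega^2$ & $2$ & $3$ & $5$ & $6$ & $8$ & $9$\\\hline
$S\times(0,\pi)$ & $3$ & $2$ & $6$ & $6$ & $3$ & $6$\\
$S\times(0,\pi/2)$ & $1$ & $0$ & $4$ & $2$ & $3$ & $4$\\
$T\times(0,\pi)$ & $1$ & $1$ & $3$ & $3$ & $1$ & $3$\\
$T\times(0,\pi/2)$ & $0$ & $0$ & $2$ & $1$ & $1$ & $2$\\\hline
$\Omega(\pi,\pi/2)$ and $\Omega(\pi/2,\pi)$ & $3$ & $2$ & $10$ & $8$ & $5$ & $10$
\end{tabular}
\end{center}

\medskip\noindent
The last row equals the first plus twice the fourth, and also the second plus
twice the third.

\end{document}
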